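\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{g_{\rm hom}}
\newcommand{\Eh}{E_{\rm hom}}
\newcommand{\Di}{D_\infty}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathsf B}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\title[Griffith energies in percolating porous domains]{Stochastic homogenisation of Griffith energies in percolating porous domains}
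\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Griffith energy of a linearly elastic brittle body with random holes, in any dimension. The holes may overlap and leave arbitrarily thin necks: we assume no separation, no uniform regularity, no moment bound and no extension operator. For media with finite range of dependence and at most one unbounded component, we prove almost sure compactness and $\Gamma$-convergence to a non-degenerate Griffith energy under one scalar condition, which is also necessary: the solid carries a bounded stationary flow in every direction. When the holes are Poisson balls, this happens exactly when their intensity is below the percolation threshold of the solid; at and above the threshold the limit is zero. Independence cannot be replaced by ergodicity. We construct an ergodic planar domain, perforated by disjoint discs, whose effective stiffness and toughness are positive, but whose Griffith energies almost surely have no $\Gamma$-limit.
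\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effective behaviour of a brittle, linearly elastic body with random pores. Following Francfort and Marigo \cite{FM}, we describe it by the Griffith energies
\begin{equation}\label{Ee}
E_\e(\om)(u,A)=\int_{A\setminus\e K(\om)}f\Big(\om,\frac x\e,e(u)\Big)\,dx+\int_{J_u\cap(A\setminus\e K(\om))}\kappa\Big(\om,\frac x\e\Big)\,d\HH .
\end{equation}
Here $n\ge2$, the displacement $u\colon A\to\R^n$ belongs to $GSBD^2(A)$, $e(u)$ is its symmetric gradient, and its jump set $J_u$ is the crack. The density $f$ is a positive definite quadratic form in $e(u)$, $\kappa$ is the toughness, and the closed set $K(\om)$ is the union of the holes, on which no boundary condition is imposed. The example to keep in mind is the Boolean, or Swiss cheese, model, in which $K(\om)$ is a union of balls centred at Poisson points.

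For free-discontinuity energies that control the full gradient, homogenisation was proved in \cite{BDV} for periodic media and in \cite{CDMSZ} for random ones, and periodic holes were treated in \cite{FGP,CS,BF}. Our starting point is the paper \cite{PSZ} of Pellet, Scardia and Zeppieri on random holes. There $u$ is scalar, and the holes are balls of bounded radius at a fixed minimal distance from one another. This distance yields a uniformly bounded extension operator, on which the proof rests, and the authors ask whether it can be relaxed. For Sobolev functions, weaker extension properties of random domains are studied in \cite[Chapter 8]{JKO} and \cite{He}. For pure surface energies on percolation clusters see \cite{BP}.

Less is known when only $e(u)$ is controlled, since truncation and the coarea formula are then unavailable. For bodies without holes, Friedrich, Perugini and Solombrino \cite{FPS} proved $\Gamma$-compactness in every dimension. Their identification of the homogenised surface density is restricted to $n=2$, because it uses a planar piecewise Korn--Poincar\'e inequality. Related stochastic results concern non-local energies \cite{MS}, asymptotically piecewise rigid functions \cite{DF}, and energies with linear growth \cite{DD}. An extension theorem in $GSBD$ for a fixed Lipschitz domain is proved in \cite{CCPS}. We know of no earlier homogenisation result for \eqref{Ee} that allows the holes to come arbitrarily close to one another.

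\subsection{Overview of the main results}\

\textbf{The $\Gamma$-convergence result.} We assume that the medium has finite range of dependence, and that the solid $D=\R^n\setminus K$ is locally Lipschitz, with no bound on the constants, and has at most one unbounded component. Let $\gh(\nu)$ be the least cost per unit area of cutting $D$ orthogonally to $\nu$. This is the continuum analogue of Kesten's flow constant \cite{Kes}. Theorem~\ref{main} says that, if $\gh$ is a norm, then sequences with bounded energy are compact and $E_\e$ $\Gamma$-converges almost surely to
\[
\int_A\fh(e(u))\,dx+\int_{J_u}\gh(\nu_u)\,d\HH,
\]
where $\fh$ is a positive definite quadratic form that does not depend on $\kappa$. Thus a scalar condition forces the rigidity of the solid, and neither damage nor cohesive effects appear in the limit.

\textbf{The approximate extension in $GSBD$.} Our domains need not have a uniformly bounded extension operator. As a substitute, Theorem~\ref{ext} replaces $u$ by a function on the whole body whose strain is bounded in $L^{3/2}$, and whose large jumps, measured by $\gh$, cost almost no more than the crack of $u$. We first show, by compactness, that on one large fixed scale every displacement is close to a piecewise rigid one with the sharp surface energy. The constant in this estimate is not explicit, but it only has to be finite with high probability. A block argument in the spirit of \cite{AP} then passes from this scale to the macroscopic one. No piecewise Korn inequality is used.

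\textbf{Overlapping holes.} For the Boolean model we identify the limit at every intensity $\lambda$ (Theorem~\ref{bool}). It is a non-degenerate isotropic Griffith energy if $\lambda$ is below the percolation threshold $\lambda_c$ of the solid, and it is zero if $\lambda\ge\lambda_c$. The percolation estimate needed here is obtained by adapting to a dependent model the exploration argument of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}.

\textbf{Failure in ergodic media.} Theorem~\ref{counter} gives an ergodic domain, perforated by disjoint discs of bounded radius, on which $E_\e$ has no $\Gamma$-limit, although $\fh$ and $\gh$ are both non-degenerate. Cracks of negligible length turn rare layers into rows of slender beams, which bend almost freely at some scales and not at others. So, in linear elasticity, the separation hypothesis of \cite{PSZ} cannot simply be dropped. The use of rare structures on widely separated scales is reminiscent of Ziliotto's counterexample for Hamilton--Jacobi equations \cite{Zi}.

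\subsection{Conclusions and outlook} For Griffith's model, independence can replace all quantitative assumptions on the geometry, whereas ergodicity cannot. Our theorem does not contain that of \cite{PSZ}, which allows non-quadratic scalar energies and long-range correlations. We leave two points open. We do not describe the limit when $\gh$ is a non-zero seminorm with a kernel. Also, the correctors defining $\fh$ are not required to be integrable, and we do not know whether bounded correctors always give the same value.

\section{Setting of the problem and statement of the main results}

\subsection{Notation}
\begin{itemize}
\item $Q_r:=(-r/2,r/2)^n$, $Q:=Q_1$, $B_r(x)$ is an open ball, and $B_r:=B_r(0)$. Points of $\Z^n$ are called \emph{sites}.
\item $|F|$, $\chi_F$ and $\partial^*F$ are the Lebesgue measure, the characteristic function and the reduced boundary of $F$. The family of bounded open Lipschitz sets is $\mathcal A$.
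\item $\rho_R$ is a standard mollifier supported in $B_R$.
\item $GSBD^p(A)$ consists of the functions $u\in GSBD(A)$ with $e(u)\in L^p(A)$ and $\HH(J_u)<\infty$. We refer to \cite{DM} for this space and its slicing properties, and to \cite{AFP} for Caccioppoli partitions.
\item A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. The set $PR(A)$ consists of the functions that are rigid motions on each cell of a finite Caccioppoli partition of $A$. We merge cells that carry the same motion, so that the jump set is the interface of the partition, up to a null set.
\end{itemize}
We often use that the supremum of an affine map on a cube is controlled by its supremum on any subset whose measure is bounded below.

\subsection{Volume and surface integrands} Fix $0<c_1\le c_2$. A \emph{medium} is a triple $\om=(K,f,\kappa)$. The set $K\subset\R^n$ is closed, $f(x,\cdot)$ is a quadratic form on symmetric matrices, $f$ and $\kappa$ are continuous in $x$, and
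\[
c_1|\xi|^2\le f(x,\xi)\le c_2|\xi|^2,\qquad c_1\le\kappa(x)\le c_2 .
\]
We put $D:=\R^n\setminus K$, and denote by $\Di$ the union of the unbounded components of $D$. The dependence on $\om$ is usually omitted.

\subsection{Stochastic framework} The set $\Omega$ of all media is a Polish space for the Fell topology on $K$ and locally uniform convergence of the coefficients. The translations $\tau_y$ act on it. We consider a probability $P$ on $\Omega$, completed, and the following hypotheses.
\begin{itemize}
\item[(H1)] $P$ is invariant under $\tau_k$ for $k\in\Z^n$. Almost surely, near each of its boundary points $D$ is the subgraph of a Lipschitz function in suitable coordinates.
\item[(H2)] There is $R_0$ such that the restrictions of $\om$ to any two open sets at distance at least $R_0$ are independent.
\item[(H3)] Almost surely $D$ has at most one unbounded component.
\end{itemize}
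Deterministic periodic media satisfy (H2). Under (H1) and (H2), $P$ is ergodic for each of the groups $T\Z^n$, $T\in\N$.

A random field $h$ on $\R^n$, possibly defined on a larger probability space, is \emph{jointly stationary} if the law of $(\om,h)$ is invariant under $\Z^n$. It is \emph{stationary} if in addition it is a function of $\om$, so that $h(\tau_k\om,x)=h(\om,x+k)$. We set
\[
\av h:=\mathbb E\int_Qh\,dx,\qquad\theta:=\av{\chi_{\Di}}.
\]
If $(\om,h)$ is ergodic and $\av{|h|}<\infty$, the ergodic theorem gives $h(\cdot/\e)\wto\av h$ in $L^1_{\rm loc}$ almost surely. We shall apply it to countably many fields only.

\subsection{Energy functionals and statement of the main results} For $A\in\mathcal A$ we define $E_\e(u,A)$ by \eqref{Ee} if $u\in GSBD^2(A)$, and as $+\infty$ for other measurable $u$. All $\Gamma$-limits refer to convergence in measure on $A$.

Let $\mathcal D$ be the space of stationary scalar fields that are smooth in $x$ and uniformly bounded together with their gradient. Let $\mathcal S$ be the class of jointly stationary vector fields that vanish on $K$ and belong almost surely to $H^1(D\cap B_r;\R^n)$ for every $r$. We define
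\begin{equation}\label{formulas}
\fh(\xi):=\inf_{\varphi\in\mathcal S}\big\langle\chi_Df(\cdot,\xi+e(\varphi))\big\rangle,\qquad
\gh(\nu):=\inf_{\varphi\in\mathcal D}\big\langle\chi_D\,\kappa\,|\nu+\nabla\varphi|\big\rangle .
\end{equation}
Note that $\gh$ is a seminorm on $\R^n$. For $u\in GSBD^2(A)$ we put
\[
\Eh(u,A):=\int_A\fh(e(u))\,dx+\int_{J_u}\gh(\nu_u)\,d\HH,
\]
and $\Eh(u,A):=+\infty$ otherwise. We say that $h_j\to0$ \emph{in measure on $F_j$} if $|F_j\cap\{|h_j|>t\}|\to0$ for every $t>0$, and we use the analogous convention for $|h_j|\to\infty$.

\begin{theo}[Homogenisation theorem]\label{main}
Assume {\rm(H1)--(H3)}. Almost surely, the following holds for every $A\in\mathcal A$.

{\rm I) (Compactness)} Suppose that $\gh$ is a norm. Let $\e_j\to0$ and $\sup_jE_{\e_j}(u_j,A)<\infty$. Then there are a subsequence, a measurable set $A^\infty\subset A$, and $u\in GSBD^2(A)$ vanishing on $A^\infty$, such that
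\begin{equation}\label{conv}
u_j-u\to0\ \text{ in measure on }(A\setminus A^\infty)\cap\e_j\Di,\qquad|u_j|\to\infty\ \text{ in measure on }A^\infty\cap\e_j\Di,
\end{equation}
and $\Eh(u,A)\le\liminf_jE_{\e_j}(u_j,A)$.

{\rm II) (Almost sure $\Gamma$-convergence)} If $\gh$ is a norm, then $\fh$ is a positive definite quadratic form, and $E_\e(\cdot,A)$ $\Gamma$-converges to $\Eh(\cdot,A)$.

{\rm III) (Degenerate media)} If $\gh(\nu)=0$ for some $\nu\ne0$, then the $\Gamma$-limsup of $E_\e(\cdot,A)$ vanishes at every function that is constant on each side of a hyperplane orthogonal to $\nu$. If $\gh\equiv0$, then $E_\e(\cdot,A)$ $\Gamma$-converges to $0$.
\end{theo}

The set $A^\infty$ accounts for pieces that break off and escape to infinity. It is negligible if the $u_j$ are bounded in measure on $A\cap\e_j\Di$.

In the \emph{Boolean model} with intensity $\lambda$, the set $K$ is the union of the closed unit balls centred at the points of a Poisson process with intensity $\lambda$. Let $\lambda_c\in(0,\infty)$ be the supremum of the intensities for which $\Di\neq\emptyset$ almost surely (see \cite{MR}).

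\begin{theo}[Overlapping holes]\label{bool}
Consider the Boolean model in $\R^n$, $n\ge2$, with $\kappa=1$ and with $f$ deterministic, isotropic and independent of $x$. If $\lambda<\lambda_c$, then {\rm I)} and {\rm II)} apply, $\fh$ is isotropic, and $\gh(\nu)=\kappa_{\rm hom}|\nu|$ with $\kappa_{\rm hom}>0$. If $\lambda\ge\lambda_c$, then $E_\e$ almost surely $\Gamma$-converges to $0$.
\end{theo}

\begin{theo}[Ergodicity is not enough]\label{counter}
Let $n=2$, $f(x,\xi)=|\xi|^2$ and $\kappa=1$. There is an ergodic law satisfying {\rm(H1)} and {\rm(H3)}, under which $K$ is a locally finite union of disjoint closed discs of radius less than $1$, such that $\fh(\xi)\ge|\xi|^2/4$ and $\gh$ is a norm, but $E_\e(\cdot,Q)$ almost surely has no $\Gamma$-limit as $\e\to0$.
\end{theo}

\section{Preliminaries}

We use two known results on $GSBD$. The first is the compactness theorem of Chambolle and Crismale \cite[Theorem 1.1]{CC2}.

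\begin{theo}\label{CC}
Let $p>1$, $U\in\mathcal A$, and let $u_h\in GSBD^p(U)$ with $\|e(u_h)\|_{L^p}+\HH(J_{u_h})$ bounded. Up to a subsequence, there are a Caccioppoli partition $\mathcal P=(P_i)$ of $U$, rigid motions $a^i_h$ and $\bar u\in GSBD^p(U)$ such that $|a_h^i-a_h^{i'}|\to\infty$ a.e.\ for $i\ne i'$, $u_h-a^i_h\to\bar u$ a.e.\ in $P_i$, $e(u_h)\wto e(\bar u)$ in $L^p$, and
\[
\HH\big(J_{\bar u}\cup(\partial^*\mathcal P\cap U)\big)\le\liminf_h\HH(J_{u_h}),\qquad\text{where }\partial^*\mathcal P:=\textstyle\bigcup_i\partial^*P_i .
\]
\end{theo}

\begin{rem}\label{remCC}
(a) If we apply the theorem again on a ball in $U$, along any further subsequence, we obtain the restriction of $\mathcal P$. Indeed, if a new cell overlaps $P_i$, then its rigid motions stay at bounded distance from $a_h^i$. By Vitali's covering theorem it follows that, for $V\subset U$ open and $\vartheta\ge0$ continuous,
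\begin{equation}\label{loc}
\int_{\partial^*\mathcal P\cap V}\vartheta\,d\HH\le\liminf_h\int_{J_{u_h}\cap V}\vartheta\,d\HH .
\end{equation}

(b) After a further extraction, each sequence $(a^i_h)_h$ either converges, or diverges in norm while its normalisation converges. At most one converges. Let $U^\infty$ be the union of the cells of the second kind. Then $u_h$ converges a.e.\ outside $U^\infty$, and for a.e.\ $\zeta\in\R^n$ we have $|u_h\cdot\zeta|\to\infty$ a.e.\ in $U^\infty$. The limit $u$, extended by zero to $U^\infty$, belongs to $GSBD^p(U)$, and $e(u)=e(\bar u)\chi_{U\setminus U^\infty}$.

(c) A function in $GSBD^p$ with $\HH$-negligible jump set belongs to $W^{1,p}_{\rm loc}$; see \cite{CCS}.
\end{rem}

The second result combines \cite[Theorem 1.1]{CC1} and \cite[Theorem 3.1]{CT}.

\begin{theo}\label{dens}
Let $A\in\mathcal A$, $u\in GSBD^2(A)$, and let $g$ be a seminorm. There are $u_h\in SBV(A;\R^n)$ such that $J_{u_h}$ is, up to a null set, the intersection of $A$ with a finite union $\Sigma_h$ of closed $(n-1)$-simplices, $u_h\in W^{1,\infty}(A\setminus\Sigma_h)$, $u_h\to u$ in measure, $e(u_h)\to e(u)$ in $L^2$, and $\limsup_h\int_{J_{u_h}}g(\nu_{u_h})\,d\HH\le\int_{J_u}g(\nu_u)\,d\HH$.
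\end{theo}

We also need the following standard fact, in which $\varphi$ itself need not be integrable.

\begin{lemma}\label{mean}
If $\varphi\in W^{1,1}_{\rm loc}(\R^n;\R^n)$ is jointly stationary and $\av{|e(\varphi)|}<\infty$, then $\av{e(\varphi)}=0$.
\end{lemma}

\begin{proof}
For $k\in\Z^n$, the variables $X=\int_Q\varphi\cdot k$ and $X'=\int_{k+Q}\varphi\cdot k$ have the same law. Their difference $X'-X=\int_0^1\int_{tk+Q}e(\varphi)k\cdot k\,dx\,dt$ is integrable, with mean $\av{e(\varphi)}k\cdot k$. The difference of the truncations of $X'$ and $X$ has mean zero and is dominated by $|X'-X|$. Hence $\av{e(\varphi)}k\cdot k=0$ for every $k$.
\end{proof}

\section{Extension results and compactness}\label{s:ext}

In this section we assume (H1)--(H3) and that $\gh$ is a norm. Constants $c$ depend only on $n$, $c_1$, $c_2$ and $P$.

\subsection{Flows and sets of finite perimeter} Let $W:=\{\zeta:\zeta\cdot\nu\le\gh(\nu)\text{ for all }\nu\}$. This is a neighbourhood of $0$ whose support function is $\gh$. We begin with a stationary form of the max-flow min-cut theorem (compare \cite{St}).

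\begin{lemma}\label{flow}
For each $\zeta\in W$ there is a stationary field $z$ with $\dv z=0$ in $\R^n$, $|z|\le\kappa\chi_{\Di}$ and $\av z=\zeta$. In particular $\theta>0$.
\end{lemma}

\begin{proof}
On the fields $h=\nu+\nabla\varphi$, $\varphi\in\mathcal D$, the linear functional $h\mapsto\zeta\cdot\av h=\zeta\cdot\nu$ is bounded by the seminorm $\av{\kappa\chi_D|h|}$. By the Hahn--Banach theorem it extends, with the same bound, to all integrable stationary fields. Hence it has the form $\av{z\cdot h}$ with $|z|\le\kappa\chi_D$, and $\av z=\zeta$. Choose $\varphi=\sum_kb(\tau_k\om)\phi(x-k)$, with $b$ bounded and $\phi\in C_c^\infty$. This gives $\mathbb E[b\int z\cdot\nabla\phi]=0$, so $\dv z=0$.

By (H1), the closures of the components of $D$ are disjoint and form a locally finite family. Thus the restriction of $z$ to each component is divergence free, and has zero integral if the component is bounded. The restriction of $z$ to the components of diameter at most $r$ therefore has integral $O(L^{n-1})$ on $Q_L$, and so it has mean zero. Letting $r\to\infty$, we see that $z$ may be replaced by $z\chi_{\Di}$.
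\end{proof}

The next proof follows the scheme of Allard's strong constancy lemma \cite{Al}.

\begin{lemma}[Compactness for sets]\label{sets}
Almost surely the following holds. Let $\e_j\to0$, let $F_j\subset Q_4$ have finite perimeter, and let $\mu_j$ be the measure $\kappa(x/\e_j)\HH$ restricted to $\partial^*F_j\cap Q_4\cap\e_jD$. Suppose that $\sup_j\mu_j(Q_4)<\infty$. Then, up to a subsequence, there is a set $F\subset Q_4$ of finite perimeter with $|(F_j\triangle F)\cap\e_j\Di|\to0$, which we write as $F_j\rightsquigarrow F$. Moreover,
\[
\int_{\partial^*F\cap Q_4}\vartheta\,\gh(\nu_F)\,d\HH\le\liminf_j\int\vartheta\,d\mu_j\qquad\text{for every continuous }\vartheta\ge0 .
\]
\end{lemma}

\begin{proof}
Let $z$ be as in Lemma~\ref{flow}, and put $z_j=z(\cdot/\e_j)$ and $w_j=\chi_{F_j}$. For smooth $w$ and $\phi\in C_c^1(Q_4)$ we have $\int wz_j\cdot\nabla\phi=-\int\phi z_j\cdot\nabla w$. Since $D$ is locally Lipschitz, near the support of $\phi$ the restriction of $w_j$ to $\e_jD$ is a strict limit of functions that are smooth on $\R^n$. Therefore
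\begin{equation}\label{divb}
|\dv(w_jz_j)|\le\mu_j\quad\text{in }Q_4 .
\end{equation}

\step{Step 1: $w_j$ is almost locally constant on the solid.} Fix $R\in\N$ and an open set $V\Subset Q_4$, and put $B^k=B_{R+n}(k)$. The set $B^k\cap\Di$ is covered by finitely many bounded Lipschitz subdomains of $\Di$, and by (H3) these can be joined by chains of balls. So there are stationary, finite numbers $N_k\ge R+n$ such that
\[
\min_{t\in\R}\int_{B^k\cap\Di}|w-t|\,dx\le N_k|Dw|\big(D\cap B_{N_k}(k)\big)\qquad\text{for all }w\in BV(B_{N_k}(k)).
\]
On $\e_j(k+Q)$, let $t_j\in[0,1]$ be the optimal constant for $w_j(\e_j\cdot)$. For every $N$ and large $j$,
\begin{equation}\label{poinc}
\sum_{\e_jk\in V}\int_{\e_j(B^k\cap\Di)}|w_j-t_j(\e_jk)|\,dx\le C_N\e_j\mu_j(Q_4)+C_R\e_j^n\,\#\{k:\e_jk\in Q_4,\ N_k>N\}.
\end{equation}
By the ergodic theorem, letting $j\to\infty$ and then $N\to\infty$, the left-hand side tends to zero. In particular $w_j-t_j\to0$ in measure on $V\cap\e_j\Di$, for every $V\Subset Q_4$.

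\step{Step 2: compactness.} Multiplying the fields of Lemma~\ref{flow} by a constant, we get bounded flows $z^1,\dots,z^n$ with $\av{z^i}=e_i$. Define $r^i_j$ by
\[
t_je_i=(w_jz^i_j)*\rho_{R\e_j}+r^i_j .
\]
By \eqref{poinc} and the ergodic theorem, $\limsup_j\|r_j^i\|^2_{L^2(V)}\le c\av{|z^i*\rho_R-e_i|^2}$, which tends to zero as $R\to\infty$. Let $\phi\in C_c^\infty(V)$, and let $\Phi$ be the fundamental solution of the Laplacian. Then
\[
\phi t_j=\sum_i\partial_i\Phi*\dv\big(\phi\,(w_jz^i_j)*\rho_{R\e_j}\big)+\sum_i\partial_i\Phi*\dv(\phi r^i_j).
\]
By \eqref{divb}, the first sum consists of convolutions of fixed $L^1_{\rm loc}$ kernels with functions that are bounded in $L^1$ and have a common compact support. So it is precompact in $L^1(Q_4)$. By Plancherel's theorem, the second sum has $L^2$ norm at most $\sum_i\|\phi r_j^i\|_{L^2}$.

Letting $\phi\uparrow1$ and $R\to\infty$, we obtain a diagonal subsequence and functions $w^m\in L^1(Q_4)$ with $\limsup_j\int_{Q_4\cap\e_j\Di}|w_j-w^m|\le1/m$. Since $\chi_{\e_j\Di}\wto\theta>0$ weakly$^*$, the sequence $(w^m)$ is Cauchy, and its limit takes values in $\{0,1\}$. Denoting this limit by $\chi_F$, we have $F_j\rightsquigarrow F$.

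\step{Step 3: lower bound.} Let $\mu$ be a weak$^*$ limit point of $(\mu_j)$. For $\zeta$ in a fixed countable dense subset of $W$ we have $w_jz_j\wto\chi_F\zeta$, so \eqref{divb} gives $|\zeta\cdot D\chi_F|\le\mu$. It remains to take the supremum over $\zeta$.
\end{proof}

\subsection{Good cubes} Let $\delta\in(0,\delta_0)$ be rational, where $\delta_0$ is small in terms of the constants $c$. For $T\in\N$ we put $D_T:=T^{-1}D$, $\kappa_T:=\kappa(T\cdot)$, and
\[
Y_T:=\{x\in D_T:\text{ the component of $D_T$ containing $x$ is not contained in }B_1(x)\}.
\]
This is a local substitute for $T^{-1}\Di$, which it contains. Let
\[
\psi(x):=\prod_{i=1}^n(1-|x_i|)^+=\int_Q\chi_{s+Q}(x)\,ds,\qquad\text{so that}\quad\sum_{k\in\Z^n}\psi(\cdot-k)=1 .
\]
Let $\mathcal F$ be the family of the sets $\{x\in Q_2:|v-v'|>t\}$, where $t\ge0$ and $v,v'\in PR(Q_2)$ have jump sets of measure at most $\delta^{-2}$. Finally, fix a countable set $PR_0\subset PR(Q_4)$ that is dense for convergence in measure together with convergence of $\int_{J_v}\vartheta\gh(\nu_v)\,d\HH$ for $\vartheta\in\{1,\psi\}$.

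\begin{defi}\label{good}
Given $T$ and $\Lambda$, the site $0$ is \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] $|F\cap Y_T|\ge\theta|F|-\delta^2$ for every $F\in\mathcal F$.
\item[(G2)] For every $u\in GSBD^2(Q_4)$ with $\HH(J_u\cap D_T)\le1/\delta$ there is $v\in PR_0$ such that
\begin{gather}
\big|\{x\in Q_4\cap Y_T:\ |u-v|>\Lambda(1+\|e(u)\|_{L^2(Q_4\cap D_T)})\}\big|\le\delta^2,\label{G2a}\\
\int_{J_v}\vartheta\,\gh(\nu_v)\,d\HH\le\int_{J_u\cap D_T}\vartheta\,\kappa_T\,d\HH+\delta^2\qquad\text{for }\vartheta\in\{1,\psi\}.\label{G2b}
\end{gather}
\end{itemize}
Other good sites are defined by translating the rescaled medium. Sites that are not good are \emph{bad}.
\end{defi}

Since $PR_0$ is countable, the failure of (G2) is the projection of a Borel set of pairs $(\om,u)$, and is therefore universally measurable. Whether $k$ is good depends only on $(D_T,\kappa_T)$ in $k+Q_8$.

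\begin{lemma}\label{likely}
For every $p>0$ there are $T\ge R_0$ and $\Lambda$ such that $P(0\text{ is bad})<p$.
\end{lemma}

\begin{proof}
Condition (G2) is monotone in $\Lambda$. So it suffices to show that, almost surely, for all large $T$ condition (G1) holds and (G2) holds for some $\Lambda$.

\step{Step 1: condition (G1).} Order the cells of a partition of $Q_2$ with interface at most $\delta^{-2}$ by decreasing volume. By the isoperimetric inequality, the cells after the $N$th have total volume at most $C_\delta N^{-1/n}$. The sublevel sets of the norm of an affine map are convex. Hence each $F\in\mathcal F$ is within $C_\delta N^{-1/n}$, in $L^1$, of a set of perimeter at most $C_{\delta,N}$. So $\mathcal F$ is precompact in $L^1$, and (G1) for large $T$ follows from $\chi_{T^{-1}\Di}\wto\theta$.

\step{Step 2: a partition for fixed $T$.} The bounded components of $D$ with diameter at least $r$ have a density that vanishes as $r\to\infty$. So almost surely
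\begin{equation}\label{YT}
|Q_4\cap Y_T\setminus T^{-1}\Di|\to0\quad\text{as }T\to\infty .
\end{equation}
Fix $\om$ satisfying \eqref{YT} and Lemma~\ref{sets}. Suppose that, along a sequence $T_j\to\infty$, condition (G2) fails for every $\Lambda$.

Fix $j$, and let $u_h$ violate (G2) for $T=T_j$ and $\Lambda=2h$. Put $m_h=1+\|e(u_h)\|_{L^2(Q_4\cap D_T)}$. Since $\HH(\partial D_T\cap Q_4)<\infty$, Theorem~\ref{CC} applies to $\chi_{D_T}u_h/m_h$. We get a subsequence, a partition $\mathcal P^j=(P^j_i)_i$ and rigid motions $a^i_h$ such that $u_h/m_h-a^i_h$ converges a.e.\ in $P_i^j\cap D_T$. By \eqref{loc},
\begin{equation}\label{Pj}
\int_{\partial^*\mathcal P^j\cap Q_4\cap D_T}\vartheta\kappa_T\,d\HH\le\liminf_h\int_{J_{u_h}\cap D_T}\vartheta\kappa_T\,d\HH\le\frac{c_2}\delta\qquad\text{for }\vartheta\in\{1,\psi\}.
\end{equation}
We order the cells so that $|P_i^j\cap T_j^{-1}\Di|$ decreases with $i$.

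\step{Step 3: the limit partition.} By Lemma~\ref{sets} with $\e_j=1/T_j$, we may assume that $P^j_i\rightsquigarrow P_i$ for every $i$. The sets $P_i$ are essentially disjoint. We claim that $S:=Q_4\setminus\bigcup_iP_i$ is negligible.

Let $N_j\to\infty$ so slowly that $\bigcup_{i>N_j}P_i^j\rightsquigarrow S$. Select each cell with $i>N_j$ independently with probability $1/2$, and let $F_j$ be the union of the selected cells. These cells meet $T_j^{-1}\Di$ in measure at most $4^n/N_j$. So the integral of a bounded function over $F_j\cap T_j^{-1}\Di$ has variance $O(1/N_j)$. Hence there are selections for which $\chi_{F_j\cap T_j^{-1}\Di}\wto\frac\theta2\chi_S$. On the other hand, Lemma~\ref{sets} applies to $F_j$ by \eqref{Pj}, so this limit has the form $\theta\chi_F$. Thus $|S|=0$.

\step{Step 4: contradiction.} Choose $N$ with $\sum_{i>N}|P_i|<\delta^2/4$. For $j$ large, and then $h$ large, consider
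\[
v:=m_h\sum_{i\le N}a^i_h\chi_{P_i}.
\]
Apply the lower bound of Lemma~\ref{sets} to the first $N$ cells and to the union of the others, add, and divide by two. Together with \eqref{Pj}, this gives \eqref{G2b} for $u_h$ and $v$, with $\delta^2/2$ in place of $\delta^2$.

A point of $Q_4\cap Y_T$ where $|u_h-v|>hm_h$ lies in the set in \eqref{YT}, or in $\bigcup_{i>N}P_i$, or, for some $i\le N$, in one of the sets
\[
(P_i\setminus P^j_i)\cap T_j^{-1}\Di,\qquad P^j_i\cap D_T\cap\{|u_h/m_h-a^i_h|>h\}.
\]
These sets have total measure less than $\delta^2/2$. So an element of $PR_0$ close to $v$ satisfies \eqref{G2a} and \eqref{G2b} with $\Lambda=2h$, contrary to the choice of $u_h$.
\end{proof}

In the rest of this section, distances between sites are measured in the norm $|\cdot|_\infty$, and sites at distance $1$ are \emph{neighbours}. For a finite connected set $\CC\subset\Z^n$, the \emph{filling} $\widehat\CC$ is the complement of the infinite component of $\Z^n\setminus\CC$. It has the same diameter as $\CC$. The set $\partial\CC$ of the neighbours of $\CC$ outside $\widehat\CC$ is connected \cite{Ti}. A \emph{bad cluster} is a component of the set of bad sites. A site $k$ is \emph{anchored} if it lies in the filling of no bad cluster and $|(k+Q)\cap T^{-1}\Di|\ge\theta/2$.

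\begin{lemma}\label{perc}
One can choose $T$ and $\Lambda$ so that, almost surely, for every $A\in\mathcal A$ and all large $L$:
\begin{itemize}
\item[(P1)] in every finite connected set of at least $(\log L)^2$ sites that meets $LA$, the proportion of bad sites is at most $\delta^2$;
\item[(P2)] all bad clusters are finite, and those meeting $LA$ satisfy $\sum(\#\CC)^{13}\le c|A|L^n$.
\end{itemize}
Moreover, $P(0\text{ is anchored})>0$.
\end{lemma}

\begin{proof}
Take $T$ and $\Lambda$ from Lemma~\ref{likely}. Sites in one residue class modulo $9$ are independent, so $m$ given sites are all bad with probability at most $p^{m/9^n}$. There are at most $c^m$ connected sets of $m$ sites containing $0$. The probability that one of them has at least $\delta^2m$ bad sites is thus at most $\gamma^m$, where $\gamma=2cp^{\delta^2/9^n}$ is as small as we wish. Now (P1) follows from the Borel--Cantelli lemma, and (P2) from the ergodic theorem.

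A cluster of $m$ sites whose filling contains $0$ meets $\{0,e_1,\dots,(m-1)e_1\}$. So $0$ lies in the filling of a bad cluster with probability at most $\sum_mm\gamma^m<\theta/4$. On the other hand, $|Q\cap T^{-1}\Di|\ge\theta/2$ with probability at least $\theta/2$.
\end{proof}

\subsection{Extension}

\begin{theo}[Approximate extension]\label{ext}
Almost surely the following holds. Let $U,A\in\mathcal A$ with $U\Subset A$, let $\e_j\to0$, and let $E_{\e_j}(u_j,A)\le M$. For large $j$ there are bounded functions $v_j\in SBV(U;\R^n)$ and Borel sets $\Gamma_j\subset J_{v_j}$ such that:
\begin{itemize}
\item[(E1)] $\|e(v_j)\|_{L^{3/2}(U)}+\HH(J_{v_j})\le C$, and $v_j$ is locally Lipschitz outside at most $C\e_j^{1-n}$ closed cubes of side $T\e_j$;
\item[(E2)] $\int_{J_{v_j}\setminus\Gamma_j}|[v_j]|\,d\HH\to0$, and
\[
\int_{\Gamma_j}\gh(\nu_{v_j})\,d\HH\le\int_{J_{u_j}\cap\e_jD}\kappa(x/\e_j)\,d\HH+cM\delta^{1/(n-1)};
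\]
\item[(E3)] $\lim_{t\to\infty}\limsup_j\big|\{x\in U\cap\e_j\Di:|u_j-v_j|>t\e_j\}\big|=0$.
\end{itemize}
Unlike $c$, the constant $C$ may depend on $\delta$, $M$ and $A$. It does not depend on the sequence.
\end{theo}

\begin{proof}
Take $T$ and $\Lambda$ from Lemma~\ref{perc}. Put $L=1/(T\e_j)$, $\ell=(\log L)^2$, $\eta=\delta^{n/(n-1)}\ge\delta^2$, and $u(y)=Lu_j(y/L)$. For the sites with $k+Q_4\subset LA$, let
\[
m_k:=1+\|e(u)\|_{L^2((k+Q_4)\cap D_T)},\qquad s_k:=\HH(J_u\cap(k+Q_4)\cap D_T).
\]
Then $\sum m_k^2\le CL^n$ and $\sum s_k\le cML^{n-1}$. For the other sites we set $s_k=0$. The functions defined below are needed only at sites within distance $\ell+10$ of $LU$, and these are of the first kind when $L$ is large.

We call $k$ \emph{cracked} if $s_k>\delta$, \emph{intact} if it is good and not cracked, and \emph{regular} if it is good and $s_k\le1/\delta$. At most $cML^{n-1}/\delta$ sites are cracked.

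\step{Step 1: local approximations.} If $k$ is regular and cracked, let $w_k\in PR(k+Q_4)$ be the function given by (G2). If $k$ is intact, that function has a jump set of measure at most $c\delta$, by \eqref{G2b}. By the relative isoperimetric inequality, one of its cells fills the cube up to measure $c\eta$. In this case we let $w_k$ be the rigid motion of that cell. For every regular $k$ we then have
\begin{equation}\label{wk}
|\{x\in(k+Q_4)\cap Y_T:|u-w_k|>\Lambda m_k\}|\le c\eta .
\end{equation}
If $k$ and $l$ are regular neighbours, then $k+Q_2\subset l+Q_4$, and the jump sets of $w_k$ and $w_l$ have measure at most $c/\delta\le\delta^{-2}$. So (G1) and \eqref{wk} give
\begin{equation}\label{Fkl}
|F_{kl}|\le c\eta,\qquad\text{where }F_{kl}:=\{x\in k+Q_2:|w_k-w_l|>\Lambda(m_k+m_l)\}.
\end{equation}
If both sites are intact, then $w_k-w_l$ is affine, and hence
\begin{equation}\label{chain}
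\sup_{k+Q_2}|w_k-w_l|\le C(m_k+m_l).
\end{equation}

\step{Step 2: long and short clusters.} By a \emph{cluster} we now mean a component of the set of sites that are not intact. Clusters are finite. A cluster is \emph{long} if its diameter is at least $\ell$, and \emph{short} otherwise. Let $Z$ be the union of the long clusters that meet $LA$, and let $Z'$ consist of $Z$ and its neighbours. By (P1), at least half of the sites of $Z$ are cracked, and
\begin{equation}\label{Z}
\#Z'\le\frac{cM}\delta L^{n-1},\qquad\#\{k\in Z\text{ not regular}\}\le\delta^2\#Z+\delta\sum_ks_k\le cM\delta L^{n-1}.
\end{equation}

Let $\CC$ be a short cluster. The sites of $\partial\CC$ are intact, so any other cluster is either contained in $\widehat\CC$ or disjoint from the connected set $\widehat\CC\cup\partial\CC$. Two consequences follow. First, $\widehat\CC$ does not meet $Z'$, because a long cluster cannot fit in $\widehat\CC$. Second, the maximal fillings of short clusters are disjoint, and if $\widehat\CC$ is maximal then $\partial\CC$ meets none of them.

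We assign a rigid motion $a_k$ to each $k\notin Z$. If $k$ lies in a maximal filling $\widehat\CC$, we put $a_k=w_{k(\CC)}$, where $k(\CC)$ is a fixed site of $\partial\CC$. Otherwise $k$ is intact, and we put $a_k=w_k$. Let
\[
b_k:=m_k+\#\CC\sum_{i\in\partial\CC}m_i\quad\text{if $k$ belongs to a short cluster $\CC$},\qquad b_k:=m_k\quad\text{otherwise}.
\]
For neighbours $k,l\notin Z$ we have
\begin{equation}\label{akl}
\sup_{k+Q_2}|a_k-a_l|\le C(b_k+b_l).
\end{equation}
This is trivial if $k$ and $l$ lie in the same maximal filling, and it is \eqref{chain} if they lie in none. Otherwise, up to exchanging them, $k\in\CC$ and $l\in\partial\CC$ with $\widehat\CC$ maximal. In that case we add \eqref{chain} along a simple path in $\partial\CC$ from $k(\CC)$ to $l$. The factor $\#\CC$ accounts for the growth of affine maps over the diameter of $\CC$.

Since $\#\partial\CC\le3^n\#\CC$, the inequalities of H\"older and Young give
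\[
\sum_{k\in\CC}(b_k-m_k)^{3/2}\le c(\#\CC)^3\sum_{i\in\partial\CC}m_i^{3/2}\le c\sum_{i\in\partial\CC}m_i^2+c(\#\CC)^{13}.
\]
Each site belongs to at most $3^n$ sets $\partial\CC$. A cluster without cracked sites is a bad cluster, and is covered by (P2). The other short clusters contribute at most $C\ell^{13n}L^{n-1}$ to $\sum(\#\CC)^{13}$. Therefore, summing over the sites within distance $5$ of $LU$,
\begin{equation}\label{bk}
\sum_kb_k^{3/2}\le CL^n .
\end{equation}

\step{Step 3: definition of $v$.} Let $\tilde v:=\sum_{k\notin Z}\psi(\cdot-k)a_k$, and let $\bar b_k$ be the sum of $b_l$ over $|l-k|_\infty\le1$. If $k\notin Z'$, then on $k+Q_2$ we have $\tilde v-a_k=\sum_l\psi(\cdot-l)(a_l-a_k)$. By \eqref{akl},
\begin{equation}\label{vt}
|\tilde v-a_k|+|e(\tilde v)|\le C\bar b_k\quad\text{on }k+Q_2 .
\end{equation}
For $s\in Q$, consider the tiles $k+s+Q$, whose closures lie in $k+Q_2$. On the tile of $k$ we define
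\[
v:=\tilde v\ \text{ if }k\notin Z',\qquad v:=w_k\ \text{ if $k\in Z'$ is regular},\qquad v:=0\ \text{ otherwise}.
\]
The strain of $v$ vanishes in the tiles of $Z'$, and $v$ is locally Lipschitz outside their closures. By \eqref{bk} and \eqref{vt}, $\int_{LU}|e(v)|^{3/2}\le CL^n$.

\step{Step 4: the jump set.} Let $\Gamma$ be the part of $J_v\cap LU$ that lies in
\begin{itemize}
\item the open tiles of the regular sites of $Z$;
\item the faces of the tiles of the other sites of $Z$;
\item the intersection of $F_{kl}$ with the common face of the tiles of two regular sites $k,l\in Z'$.
\end{itemize}
We average over $s\in Q$. For the first part we use the integral formula for $\psi$ and \eqref{G2b} with $\vartheta=\psi$. For the second we use \eqref{Z}, and for the third Fubini's theorem and \eqref{Fkl}. We obtain
\[
\int_Q\int_\Gamma\gh(\nu_v)\,d\HH ds\le\int_{J_u\cap D_T}\kappa_T\,d\HH+\delta^2\#Z+cM\delta L^{n-1}+c\eta\,\#Z' .
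\]
By \eqref{Z}, the last three terms add up to at most $cM\delta^{1/(n-1)}L^{n-1}$. We fix $s$ for which the inner integral does not exceed its average, and for which the traces of the $w_k$ on the faces agree $\HH$-a.e.\ with their values. The latter holds for a.e.\ $s$.

The rest of $J_v$ lies on faces of tiles of $Z'$. On a face between regular sites $k,l\in Z'$ we have $|[v]|\le\Lambda(m_k+m_l)$ outside $F_{kl}$. On a face between $k\in Z'$ and $l\notin Z'$ we have $k\notin Z$ and $a_k=w_k$, so $|[v]|\le C\bar b_l$ by \eqref{akl} and \eqref{vt}. Hence $\HH(J_v\cap LU)\le CL^{n-1}$ and
\[
\int_{J_v\cap LU\setminus\Gamma}|[v]|\,d\HH\le C(\#Z')^{1/3}\Big(\sum_kb_k^{3/2}\Big)^{2/3}\le CL^{n-1/3}.
\]
Thus $v_j(x):=v(Lx)/L$ and $\Gamma_j:=\Gamma/L$ satisfy (E1) and (E2).

\step{Step 5: proof of (E3).} Put $\varphi=u-v$ and $D'=T^{-1}\Di$. Call a site \emph{remote} if its distance from $Z$ and from every cracked site exceeds $\ell+3$. All but $o(L^n)$ sites are remote. A remote anchored site $k$ lies in the filling of no short cluster, since such a cluster would have no cracked site and would be a bad cluster. So $a_k=w_k$, and $v=\tilde v$ on $k+Q$. By \eqref{wk} and \eqref{vt},
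\begin{equation}\label{anch}
|\{x\in(k+Q)\cap D':|\varphi|\le C\bar b_k\}|\ge\theta/2-c\eta\ge\theta/4 .
\end{equation}

We spread this bound by connectedness. Let $R<R'$ and $t>0$, and suppose that $B_R\cap D'$ lies in one component of $B_{R'}\cap D_T$. We claim that there is $t'=t'(\om,R,R',t)$ such that every $\phi\in GSBD^{3/2}(B_{R'})$ with
\begin{equation}\label{hyp}
\|e(\phi)\|_{L^{3/2}(B_{R'}\cap D_T)}\le t,\qquad\HH(J_\phi\cap D_T)\le1/t',\qquad|B_R\cap D'\cap\{|\phi|\le t\}|\ge\theta/4
\end{equation}
satisfies $|B_R\cap D'\cap\{|\phi|>t'\}|\le1/t$. Otherwise, take counterexamples $\phi_h$ with $t'=h$, and apply Theorem~\ref{CC} to $\chi_{D_T}\phi_h$. By \eqref{loc} the partition has no interface in $D_T$, so $B_R\cap D'$ lies in one cell. The rigid motions of this cell are bounded, by the last condition in \eqref{hyp}. So $(\phi_h)$ is bounded in measure on $B_R\cap D'$, a contradiction.

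Given $\gamma>0$, we now choose $R>n$, $R'$, $t>1/\gamma$ and $t'$, in this order. For large $L$, each choice excludes at most $\gamma L^n$ sites $k\in LU$.
\begin{itemize}
\item By the ergodic theorem, $R$ can be chosen so that $B_{R-n}(k)$ contains an anchored site.
\item By (H3) and the ergodic theorem, $R'$ can be chosen so that $B_R(k)\cap D'$ lies in one component of $B_{R'}(k)\cap D_T$.
\item By \eqref{bk}, \eqref{anch} and Chebyshev's inequality, $t$ can be chosen so that the first and third conditions in \eqref{hyp} hold for $\varphi$ around $k$.
\item By the ergodic theorem, $t'$ can be chosen so that the claim applies around $k$.
\end{itemize}
The second condition in \eqref{hyp}, or the inclusion $B_{R'}(k)\subset LU$, fails at only $O(L^{n-1})$ sites. It follows that $|LU\cap D'\cap\{|\varphi|>t'\}|\le C\gamma L^n$ for large $L$. After rescaling, this is (E3).
\end{proof}

\subsection{Compactness}

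\begin{propo}\label{comp}
Almost surely the following holds. If $\sup_jE_{\e_j}(u_j,A)<\infty$, then \eqref{conv} holds along a subsequence, for some $A^\infty$ and some $u$ vanishing on $A^\infty$. Moreover $u\in GSBD^{3/2}(U)$ for every open $U\Subset A$, and
\begin{equation}\label{surf}
\int_{J_u}\gh(\nu_u)\,d\HH\le\liminf_j\int_{J_{u_j}\cap\e_jD}\kappa(x/\e_j)\,d\HH .
\end{equation}
\end{propo}

\begin{proof}
Fix $U$ and $\delta$, and let $v_j$ be given by Theorem~\ref{ext}. By (E1), we may apply Theorem~\ref{CC} and Remark~\ref{remCC}(b) to $v_j$, obtaining $U^\infty$ and $u$. By (E3), \eqref{conv} holds in $U$. Since $\chi_{\e_j\Di}\wto\theta>0$, property \eqref{conv} determines $U^\infty$ and $u$. A diagonal argument, with $U\uparrow A$ and $\delta\to0$, therefore defines $A^\infty$ and $u$ on $A$. In view of (E2), it remains to prove that
\begin{equation}\label{slice}
\int_{J_u\cap V}|\zeta\cdot\nu_u|\,d\HH\le\liminf_j\int_{\Gamma_j\cap V}|\zeta\cdot\nu_{v_j}|\,d\HH
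\end{equation}
for a.e.\ unit vector $\zeta$ and every open $V\subset U$. Indeed, by homogeneity \eqref{slice} then holds on a countable dense subset of $W$. Taking the supremum over this subset on disjoint open sets (see \cite[Lemma 2.35]{AFP}) gives $\int_{J_u\cap U}\gh(\nu_u)\le\liminf_j\int_{\Gamma_j}\gh(\nu_{v_j})$.

For a.e.\ $\zeta$ we have $[u]\cdot\zeta\ne0$ at $\HH$-a.e.\ point of $J_u$, and $|v_j\cdot\zeta|\to\infty$ a.e.\ in $U^\infty$. Pass to a subsequence that realises the liminf in \eqref{slice}. For $y\in\zeta^\perp$, let $h_j^y(t)=v_j(y+t\zeta)\cdot\zeta$ be the slice of $v_j$ in $V$, and let $N_j(y)$ be the number of points of $\Gamma_j\cap V$ on that line. By (E2) we may assume that, for a.e.\ $y$, the total size of the jumps of $h_j^y$ outside $\Gamma_j$ tends to zero. We remove these jumps by subtracting step functions, which tend to zero uniformly.

Let $\gamma>0$. For a.e.\ $y$, take a subsequence that realises the lower limit of $N_j(y)+\gamma\int|(h_j^y)'|^{3/2}$, which is finite by Fatou's lemma. We may assume that $N_j(y)=N$ along it, and that the $N$ points converge. On each interval between the limit points, the corrected slices are locally equi-H\"older. So they either converge locally uniformly or diverge everywhere on that interval, and in the second case the slice of $u$ vanishes there. Thus the slice of $u$ has at most $N$ jumps. We integrate in $y$, use Fatou's lemma, the area formula and (E1), and let $\gamma\to0$. This gives \eqref{slice}.
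\end{proof}

\section{Homogenisation result}

Throughout this section (H1)--(H3) are in force.

\subsection{The volume integrand} The strain of the extension is bounded only in $L^{3/2}$. The next lemma uses a Lipschitz truncation, as in \cite{AF}, to show that this loss does not affect the effective energy.

\begin{lemma}\label{fhom}
The function $\fh$ is a non-negative quadratic form, and the infimum defining it may be restricted to ergodic pairs $(\om,\varphi)$. Moreover, let $(\varphi,H)$ be jointly stationary, where $\varphi\in W^{1,3/2}_{\rm loc}(\Di;\R^n)$, the matrix field $H$ is a gradient on $\R^n$, and $\av{|H|^{3/2}}<\infty$. Then
\begin{equation}\label{jensen}
\big\langle\chi_{\Di}f(\cdot,\sym H+e(\varphi))\big\rangle\ge\fh(\sym\av H).
\end{equation}
\end{lemma}

\begin{proof}
Two elements of $\mathcal S$ can be realised as conditionally independent given $\om$. Their sum and their difference then belong to $\mathcal S$. Hence $\fh(\xi+\xi')+\fh(\xi-\xi')\le2\fh(\xi)+2\fh(\xi')$. Since $\fh$ is also non-negative, finite and $2$-homogeneous, it is a quadratic form \cite[Proposition 11.9]{DMb}.

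As $P$ is ergodic, almost every ergodic component of a jointly stationary law has first marginal $P$. This proves the second assertion. By Jensen's inequality, it also reduces \eqref{jensen} to the ergodic case. We may assume that the left-hand side of \eqref{jensen} is finite.

Write $H=\nabla V$ and $\xi=\sym\av H$. The maximal function $\mathcal M|H|$ is jointly stationary. It is finite a.e., by the ergodic theorem and Lebesgue's differentiation theorem. Choose $t$ such that $G=\{\mathcal M|H|\le t\}$ is almost surely non-empty. The precise representative of $V$ is $ct$-Lipschitz on $G$, and we put
\[
V'_i(x):=\inf_{y\in G}\big(V_i(y)+ct|x-y|\big),\qquad i=1,\dots,n.
\]
The fields $\nabla V'$, $V-V'$ and $V-V'*\rho_R$ do not depend on the additive constant in $V$, so they are jointly stationary. By Lemma~\ref{mean}, $\av{e(V')}=\xi$. Since $e(V')$ is bounded, $\av{|e(V')*\rho_R-\xi|^2}\to0$ as $R\to\infty$.

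Define $\varphi_R:=\varphi+V-V'*\rho_R$ on $\Di$. On a bounded component of $D$ with barycentre $\bar x$, define $\varphi_R(x):=-\xi(x-\bar x)$. Then, on $D$,
\[
\xi+e(\varphi_R)=\chi_{\Di}\big(\sym H+e(\varphi)+\xi-e(V')*\rho_R\big).
\]
This is locally square integrable up to $\partial D$. By Korn's inequality in Lipschitz domains, $\varphi_R\in\mathcal S$. Letting $R\to\infty$ gives \eqref{jensen}.
\end{proof}

\subsection{Lower bound for the volume term} We look at the displacement from a uniformly chosen site and pass to the limit in law. This use of empirical measures follows an idea of Sandier and Serfaty \cite{SS}.

\begin{propo}\label{vol}
Let $\gh$ be a norm. Almost surely, if $u_j$ and $v_j$ are as in Theorem~\ref{ext} and $e(v_j)\wto\bar e$ in $L^{3/2}(U)$, then
\[
\int_U\fh(\bar e)\,dx\le\liminf_j\int_{U\cap\e_jD}f(x/\e_j,e(u_j))\,dx .
\]
\end{propo}

\begin{proof}
It suffices to prove that, for each cube $S\Subset U$,
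\begin{equation}\label{cube}
|S|\,\fh\Big(\frac1{|S|}\int_S\bar e\,dx\Big)\le\liminf_j\int_{S\cap\e_jD}f(x/\e_j,e(u_j))\,dx .
\end{equation}
The statement then follows by summing over finer and finer grids and using Fatou's lemma. We may assume that the liminf in \eqref{cube} is a limit.

\step{Step 1: removing the rotations.} Partition $\R^n$ into cubes of side $\e_j^{1-1/(2n)}$. Call such a cube \emph{clean} if it lies in $U$ and avoids the exceptional cubes in (E1). On a clean cube, let $H_j$ be $\nabla v_j$ minus the skew part of its mean. Elsewhere let $H_j=0$. By Korn's inequality, $H_j$ is bounded in $L^{3/2}$. The cubes that meet $S$ and are not clean have total volume $O(\e_j^{1/2})$. Hence $\int_S\sym H_j\to\int_S\bar e$.

\step{Step 2: tightness.} Put $\varphi_j(y):=\e_j^{-1}(u_j-v_j)(\e_jy)$ on $\Di\cap\e_j^{-1}U$, and $\varphi_j:=0$ elsewhere. Choose $k$ uniformly among the sites with $\e_j(k+Q)\subset S$, and consider the random triple
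\[
(\om^j,\varphi^j,H^j):=\big(\tau_k\om,\ \varphi_j(k+\cdot),\ H_j(\e_j(k+\cdot))\big).
\]
For the second component we use local convergence in measure, and for the third the topology of $H^{-n}_{\rm loc}$. On $\Omega$ we use a finer Polish topology with the same Borel sets. We choose it so that the $\tau_k$, the map $\om\mapsto\R^n\setminus\Di$ (for the Fell topology) and the map $\om\mapsto\chi_{\Di}\in L^1_{\rm loc}$ are continuous; see \cite[Section 13]{Kec}. By the ergodic theorem, applied to a countable convergence-determining family, the law of $\om^j$ converges to $P$, for almost every $\om$ and every $S$.

By (E1) and the energy bound, the variables
\[
\Theta_j:=\sum_{r\ge1}2^{-r}\Big(\int_{B_r}\big(|H^j|^{3/2}+|e(\varphi^j)|^{3/2}\big)\,dy+\frac1{\e_j}\HH\big(J_{\varphi^j}\cap B_r\cap\Di(\om^j)\big)\Big)
\]
have bounded expectations. By (E3), for each $r$ the expectation of $|B_r\cap\{|\varphi^j|>t\}|$ tends to zero as $t\to\infty$, uniformly in $j$.

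These bounds imply that the triples are tight. Indeed, consider a deterministic sequence of triples whose media converge, for which $\Theta$ is bounded, and whose second components are locally bounded in measure. A closed ball in the limiting $\Di$ eventually lies in the corresponding sets $\Di$ of the sequence. On such a ball, Theorem~\ref{CC} gives a subsequence whose second components converge in measure. Outside the limiting $\Di$, they tend to zero locally in measure. The third components are precompact by Rellich's theorem.

\step{Step 3: the limit.} By the theorems of Prokhorov and Skorokhod, we may assume that the triples converge almost surely to some $(\om',\varphi,H)$, where $\om'$ has law $P$. The limit is jointly stationary, since a lattice shift changes the law of $k$ by $o(1)$ in total variation. By Fatou's lemma, $\av{|H|^{3/2}}<\infty$. Testing with a function in $C_c^\infty$ whose lattice translates add up to $1$, and using uniform integrability, we get $\sym\av H=|S|^{-1}\int_S\bar e$.

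For each $r$, the ball $\e_jB_r(k)$ lies in a single clean cube with probability tending to $1$. Along a subsequence this happens almost surely for all large $j$. Then $H^j$ is a gradient on $B_r$, and $\sym H^j+e(\varphi^j)$ is the rescaled strain of $u_j$ on $B_r\cap\Di(\om^j)$. In particular $H$ is a gradient.

Let $\Xi_j$ be the integral of $f(y,e(u_j)(\e_jy))$ over $(k+Q)\cap D$, and let $\gamma>0$. Almost surely $\liminf_j(\Xi_j+\gamma\Theta_j)<\infty$. Along a subsequence realising this liminf, $H^j\wto H$ in $L^{3/2}_{\rm loc}$. By Theorem~\ref{CC} and Remark~\ref{remCC}(c), $\varphi\in W^{1,3/2}_{\rm loc}(\Di(\om'))$ and $e(\varphi^j)\wto e(\varphi)$ locally in $\Di(\om')$. The coefficients converge locally uniformly, so convexity gives
\[
\int_{Q\cap\Di(\om')}f(\om',y,\sym H+e(\varphi))\,dy\le\liminf_j(\Xi_j+\gamma\Theta_j).
\]
We take expectations, use Fatou's lemma, and let $\gamma\to0$. Then \eqref{jensen} gives \eqref{cube}.
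\end{proof}

\subsection{Upper bound} Here $\gh$ may be any seminorm. Where a corrector is too large to be cut off elastically, we cut it off with cracks of small total area.

\begin{propo}\label{upper}
Almost surely, $\Gamma\text{-}\limsup_\e E_\e(u,A)\le\Eh(u,A)$ for all $A\in\mathcal A$ and all $u$.
\end{propo}

\begin{proof}
We fix almost optimal fields in \eqref{formulas} for rational $\xi$, rational $\nu$ and rational errors. By Lemma~\ref{fhom}, those in $\mathcal S$ may be taken ergodic. For almost every $\om$, each of them has a realisation for which the ergodic averages used below converge.

\step{Step 1: cutting off a corrector.} Let $S$ be a cube, $\xi$ rational and $\gamma>0$. We construct $\varphi_\e\in GSBD^2$, vanishing outside $S$ and tending to $0$ in measure, such that
\begin{equation}\label{cut}
\limsup_\e\Big(\int_{S\cap\e D}f(x/\e,\xi+e(\varphi_\e))\,dx+c_2\HH(J_{\varphi_\e}\cap\e D)\Big)\le|S|\fh(\xi)+\gamma .
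\end{equation}
Let $\varphi\in\mathcal S$ be almost optimal for $\xi$. Call a cube $k+Q$ \emph{heavy} if $\int_{k+Q}|\varphi|^2>t$. The density $\pi_t$ of the heavy cubes vanishes as $t\to\infty$. Let $h>0$, and consider the $\lfloor h/\e\rfloor$ outermost shells of unit lattice cubes in $S/\e$. One of them contains at most $C(\pi_t+o(1))h^{-1}\e^{1-n}$ heavy cubes. Let $\phi$ be a cut-off function equal to $1$ inside this shell and to $0$ outside it, with $|\nabla\phi|\le c$. Put $\varphi_\e(x)=\e(\phi\varphi)(x/\e)$, except on the rescaled heavy cubes of the shell, where we put $\varphi_\e=0$.

By the ergodic theorem, $\varphi_\e\to0$ in measure. Its jumps in $\e D$ lie on the boundaries of the heavy cubes of the shell, and have area at most $C\pi_t/h+o(1)$. The term containing $\nabla\phi$ contributes $O(t\e)$ to the energy. The rest of the energy in and outside the shell is at most $Ch+o(1)$, by the ergodic theorem for $\chi_D|e(\varphi)|^2$. Choosing $h$ small and then $t$ large gives \eqref{cut}.

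\step{Step 2: moving the crack.} The $\Gamma$-limsup is lower semicontinuous. So we may assume that $u$ is one of the functions of Theorem~\ref{dens}, with jump set $\Sigma\cap A$. Cover $\Sigma\cap A$, up to area $\gamma$, by finitely many disjoint closed $(n-1)$-cubes $F_i\subset\Sigma\cap A$ near which $\Sigma$ is a hyperplane. Let $x_i$ and $\nu_i$ be their centres and normals. For small $h$ the boxes $F_i+(-2h,2h)\nu_i$ are disjoint. The restrictions of $u$ to the two halves of a box extend to Lipschitz functions $u_i^\pm$ on the box, with constants independent of $h$.

Choose $\varphi_i$ in our countable subset of $\mathcal D$ with $\av{\kappa\chi_D|\nu_i+\nabla\varphi_i|}<\gh(\nu_i)+\gamma$, and put $h_{i,\e}(x)=(x-x_i)\cdot\nu_i+\e\varphi_i(x/\e)$. Within the box, the set $\{|h_{i,\e}|<h\}$ lies in a layer of thickness $2h+O(\e)$. By the coarea formula and the ergodic theorem, for small $\e$ there is a regular value $t_{i,\e}\in(-h,h)$ whose level set in the box has surface energy at most $(\gh(\nu_i)+\gamma)\HH(F_i)$.

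In the box, replace $u$ by $u_i^+$ where $h_{i,\e}>t_{i,\e}$, and by $u_i^-$ elsewhere. This changes $u$ on a set of measure $O(h)$. The volume energy in the boxes and the new jumps on their lateral faces are also $O(h)$.

\step{Step 3: conclusion.} Choose finitely many disjoint cubes $S_i\subset A$ outside the boxes, and rational matrices $\xi_i$, such that $\sum_i\xi_i\chi_{S_i}$ is within $\gamma$ of $e(u)$ in $L^2$ outside the boxes. On each $S_i$, add to $u$ the function of Step 1, with errors whose sum is at most $\gamma$. We let $\e\to0$, then $h\to0$, and then $\gamma\to0$. The resulting functions approach $u$ in measure, and their energies are asymptotically at most $\Eh(u,A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part III) follows from Proposition~\ref{upper}. For its second assertion we also use that piecewise constant functions on grids are dense, and that the $\Gamma$-limsup is lower semicontinuous.

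Suppose now that $\gh$ is a norm, and let $\fh(\xi)=0$. By Proposition~\ref{upper}, for each $t>0$ there are $u_j\to t\xi x$ in measure with $E_{\e_j}(u_j,Q_2)\le1$. As in the proof of Proposition~\ref{comp}, their approximate extensions on $Q$ satisfy $e(v_j)\wto t\xi$ along a subsequence. By (E1), $t|\xi|\le C$ with $C$ independent of $t$. So $\xi=0$, and $\fh$ is positive definite.

Next let $(u_j)$ have bounded energy. Pass to a subsequence along which the energies converge to their lower limit, and let $u$ be given by Proposition~\ref{comp}. By Remark~\ref{remCC}(b), the weak limit $\bar e$ of $e(v_j)$ on $U$ satisfies $e(u)=\bar e\chi_{U\setminus A^\infty}$. Proposition~\ref{vol}, with $U\uparrow A$, and \eqref{surf} give
\[
\int_A\fh(e(u))\,dx+\int_{J_u}\gh(\nu_u)\,d\HH\le\lim_jE_{\e_j}(u_j,A).
\]
Both integrands are coercive, so $u\in GSBD^2(A)$. This proves I).

If $(u_j)$ converges in measure on $A$, then $A^\infty$ is negligible and $u$ is the limit, because $\theta>0$. So I) contains the liminf inequality, and II) follows from Proposition~\ref{upper}.
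\end{proof}

\section{Overlapping holes}

\begin{proof}[Proof of Theorem~\ref{bool}]
Almost surely, the spheres through any point have linearly independent normals there. Hence (H1) holds. Hypothesis (H2) is clear, and (H3) is the uniqueness theorem of Meester and Roy \cite{MR1}.

The law $P$ is invariant under all Euclidean motions. Given $\varphi\in\mathcal D$, the field $\int_Q\varphi(\tau_{-s}\om,x+s)\,ds$ is stationary under all of $\R^n$, and by convexity its cost in \eqref{formulas} is no larger. Such fields can be rotated, so $\gh(\nu)=\kappa_{\rm hom}|\nu|$ for some $\kappa_{\rm hom}\ge0$. When $\kappa_{\rm hom}>0$, the $\Gamma$-limit is deterministic and hence rotation invariant, so $\fh$ is isotropic. By Theorem~\ref{main}, it remains to show that $\kappa_{\rm hom}>0$ if and only if $\lambda<\lambda_c$.

In Steps 1--4 we assume that $\lambda<\lambda_c$, and paths in $\Z^n$ use nearest-neighbour bonds. Steps 2 and 3 follow the proof of \cite[Theorem 2]{DERST} for Bernoulli percolation. We add buffer zones and long bonds to deal with the dependence.

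\step{Step 1: discretisation.} Choose $\lambda<\lambda_1<\lambda_2<\lambda_3$ and $d>0$ with $\lambda_3(1+5d)^n<\lambda_c$, and put $h=d/\sqrt n$. For $w\in\Z^n$, let $\sigma_w=1$ if the cell $hw+[0,h)^n$ contains no Poisson point, and let $\sigma_w=0$ otherwise. These variables are independent. Call a site $v$ \emph{open} if $\sigma_w=1$ whenever $h|w-v|\le1+3d$. In that case $B_{2d}(hv)\subset D$.

Conversely, if a point is farther than $1+5d$ from all Poisson points, then all sites $v$ with $hv$ within distance $d$ of it are open. By scaling, the open sites therefore percolate at intensity $\lambda_3$.

Write $\BB_r(v)=\{w\in\Z^n:|w-v|_\infty\le r\}$ and $\BB_r=\BB_r(0)$. The state of $v$ is an increasing function of $\sigma$ on $\BB_\varrho(v)$, for some integer $\varrho$. We put $R=2\varrho+1$. We shall use the following inequality from \cite{ACCFR} (see \cite[Theorem 2.45]{Gr}). For $\lambda'<\lambda''$ and an event $\mathcal E$ that is increasing in $\sigma$,
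\begin{equation}\label{sprinkle}
P_{\lambda'}(\mathcal E\text{ fails after some change of at most $m$ variables})\le C(\lambda',\lambda'')^m\,P_{\lambda''}(\mathcal E\text{ fails}).
\end{equation}
A site $v$ can be closed by setting $\sigma_v=0$. So \eqref{sprinkle} and Menger's theorem give, for every $m$,
\begin{equation}\label{menger}
P_{\lambda_2}(\text{$m$ disjoint infinite open paths start in }\BB_r)\to1\quad\text{as }r\to\infty.
\end{equation}

At intensity $\lambda_2$, consider the graph on $\Z^n$ formed by the bonds between adjacent open sites and by three independent layers of extra bonds. In layers 1 and 2, each pair of sites at $|\cdot|_\infty$-distance at most $R+1$ is joined with probability $q$. In layer 3, each pair at distance at most $2r'$ is joined with probability $q'$.

An extra bond can be turned into an open path by setting $\sigma=1$ on a box around it. For a layer of given range, the modified variables form a finitely dependent field whose density vanishes with the bond probability. By \cite{LSS}, this field is dominated by an independent field of arbitrarily small density. So we can fix $q>0$, and then for any $r'$ some $q'>0$, such that the modified variables are dominated by those at intensity $\lambda_1$.

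Put $\gamma=q/8$. Choose $m$ with $(1-q)^m\le\gamma$, and $r$ such that the probability in \eqref{menger} is at least $1-\gamma^2$. Set $r'=r+R+1$, and fix $q'$ accordingly. Finally, choose $N$ such that, with probability at least $1-\gamma$, one of $N$ given disjoint translates of $\BB_{r'}$ has all its pairs joined in layer 3.

\step{Step 2: many contacts.} For $X\subset\Z^n$, let $X^+$ be the union of the boxes $\BB_R(v)$, $v\in X$, and let $\partial X^+$ be the set of sites outside $X^+$ that are adjacent to it. Let $X\supset\BB_L$ be finite, and let $t=\lfloor c_*L^{n-1}\rfloor$, where $c_*>0$ is small in terms of $N$ and $r'$. We claim that, with probability at least $(1-q/2)^t$, at least $t$ sites of $\partial X^+$ are connected to infinity outside $X^+$, without using layer 2.

It suffices to prove this with infinity replaced by the complement $O_0$ of an arbitrarily large box. We grow a set $O\supset O_0$, disjoint from $X^+$, of sites known to be connected to $O_0$. We start from $O=O_0$, and stop when a round fails or when $\#(O\cap\partial X^+)\ge t$. Between rounds, all revealed variables $\sigma_w$ are within distance $\varrho+1$ of $O$. So the states of the sites in the finite set $V=\Z^n\setminus(X^+\cup O^+)$ still have their original law.

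For a box $\BB$, let $\CC(\BB)$ be the set of sites reached from $\BB$ by open paths in $V$. We say that
\begin{itemize}
\item $\BB$ \emph{sees} $X$ if it meets $\partial X^+$, or if $\CC(\BB)$ meets $\partial X^+$ with probability at least $1-\gamma$;
\item $\BB$ \emph{sees} $O$ if it meets $O^+$, or if $\#(\CC(\BB)\cap\partial O^+)\ge m$ with probability at least $1-\gamma$.
\end{itemize}
Both properties pass to larger boxes.

If $v\notin X^+$, then $\BB_r(v)$ sees $X$ or $O$. Indeed, if it meets neither $\partial X^+$ nor $O^+$, then it lies in $V$. An infinite open path from it leaves $V$ through $\partial X^+\cup\partial O^+$. So the union of the two increasing events above has probability at least $1-\gamma^2$, and by Harris' inequality one of them has probability at least $1-\gamma$.

Follow a half-line from $\BB_L$ in the direction $e_1$, starting just after its last visit to $X^+$. The first box $\BB_r(v)$ sees $X$, and distant ones see $O$. Hence, for some $v$ on the half-line, $\BB_{r+1}(v)$ sees both.

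A round proceeds as follows. Choose $N$ such half-lines, on lines at distance more than $2r'$ from one another, from the lines used before, and from $O\cap\partial X^+$. By the choice of $c_*$, this is possible in each of the first $t$ rounds. For the corresponding $N$ sites $v$, test whether all pairs in $\BB_{r'}(v)\setminus X^+$ are joined in layer 3. Take a site $v$ that passes the test, put $\BB=\BB_{r+1}(v)$, and explore $\CC(\BB)$. We require that $\BB\cup\CC(\BB)$ meets $\partial X^+$; this necessarily happens outside $O$.

If $\BB$ meets $O^+$, then $\BB_{r'}(v)$ meets $O$, and nothing more is needed. Otherwise we require $m$ sites in $\CC(\BB)\cap\partial O^+$. We test one layer-1 bond from each of them to $O$, and require one of these bonds to be present. They have not been tested before, since the layer-1 bonds tested earlier have both ends in $O$.

If all requirements are met, we add $\CC(\BB)\cup(\BB_{r'}(v)\setminus X^+)$ to $O$. This preserves the properties of $O$ and increases $\#(O\cap\partial X^+)$. Each round succeeds with conditional probability at least $1-4\gamma=1-q/2$, and the claim follows.

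\step{Step 3: disconnection has surface cost.} Let $\mathcal X$ be the set of sites connected to $\BB_L$ in the full graph. Let $\mathcal K$ be the union of the infinite components of the graph without layer 2. Let $\mathcal E$ be the event that $\mathcal X$ is finite and at least $t$ sites of $\mathcal K$ are within distance $R+1$ of it. The event $\{\mathcal X=X\}$ is independent of the graph outside $X^+$. So Step 2 gives
\[
P(\mathcal E)\ge(1-q/2)^t\,P(\mathcal X\text{ is finite}).
\]
Now condition on everything except the layer-2 bonds that have an end in $\mathcal K$. This determines the set $\mathcal X'$ of sites connected to $\BB_L$ outside $\mathcal K$. On $\mathcal E$ we have $\mathcal X=\mathcal X'$, there are at least $t$ possible layer-2 bonds between $\mathcal X'$ and $\mathcal K$, and they are all absent. Hence $P(\mathcal E)\le(1-q)^t$. By the domination in Step 1, there is $c'>0$ such that, for large $L$,
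\begin{equation}\label{disc}
P_{\lambda_1}(\text{no infinite open path starts in }\BB_L)\le\Big(\frac{1-q}{1-q/2}\Big)^t\le e^{-c'L^{n-1}} .
\end{equation}

\step{Step 4: $\lambda<\lambda_c$ implies $\kappa_{\rm hom}>0$.} Suppose that $\kappa_{\rm hom}=0$, and let $\alpha>0$. Choose $\varphi_i\in\mathcal D$ with $\av{\chi_D|e_i+\nabla\varphi_i|}\le\alpha$. For $s\in(2hL,3hL)$, consider the sets $F_s=\{x:|x_i+\varphi_i(x)|<s\text{ for all }i\}$. By the coarea formula and Markov's inequality, for large $L$, with probability at least $1/2$ one of them satisfies $\HH(\partial^*F_s\cap D)\le C\alpha L^{n-1}$. Here $C$ does not depend on $\alpha$.

Let $X$ be the set of sites whose cell is more than half filled by this $F_s$. It is finite and contains $\BB_L$. If an open site $v\in X$ is adjacent to $v'\notin X$, then both cells lie in $D$. By the relative isoperimetric inequality, $F_s$ has perimeter at least $ch^{n-1}$ in their union. So there are at most $C\alpha L^{n-1}$ such sites $v$, and closing them disconnects $\BB_L$ from infinity. For small $\alpha$ and large $L$, this contradicts \eqref{sprinkle} and \eqref{disc}.

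\step{Step 5: $\kappa_{\rm hom}>0$ implies $\lambda<\lambda_c$.} Fix a small $\delta$. By \cite{LSS} there is $p>0$ such that the good sites percolate whenever $P(0\text{ is bad})<p$. Choose $T$ and $\Lambda$ by Lemma~\ref{likely}, and keep all parameters in Definition~\ref{good} fixed, including $\theta$ and $\gh$. Being bad depends on the Poisson points in a bounded set, so its probability is continuous in the intensity. Hence the good sites percolate at some intensity $\lambda'>\lambda$.

At that intensity, number the components of $D_T$. Let $u$ equal $ie_1$ on the $i$th component, and $0$ in the holes. If $k$ is good, then \eqref{wk} applies to $su$ for every $s>0$, with $m_k=1$ and with a rigid motion $w_k$. Also $|(k+Q_2)\cap Y_T|\ge\theta$, by (G1). Dividing by $s$ and letting $s\to\infty$, we find a rigid motion that equals $u$ on $(k+Q_4)\cap Y_T$, up to measure $c\eta$. It takes one value on a set of positive measure, so it is constant. Thus one component of $D_T$ fills $(k+Q_4)\cap Y_T$ up to measure $c\eta<\theta/2$. Neighbouring good sites have the same such component. So $\Di\ne\emptyset$ at intensity $\lambda'$, and $\lambda<\lambda'\le\lambda_c$.
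\end{proof}

\section{Failure of homogenisation in an ergodic medium}

\begin{proof}[Proof of Theorem~\ref{counter}]
\textit{Step 1: the medium.} For $k\ge1$, let $I_k$ be the closed middle third of $(2^{-k},2^{1-k})$, and let $\ell_k$ be its length. Let $w_k\le\ell_k$ with $1/w_k\in\N$, and let $\beta_k\in(0,1)$. Divide each vertical segment $\{iw_k\}\times I_k$, $i\in\Z$, into equal pieces of length $d_k\le w_k/2$. At the midpoint of each piece, centre a closed disc of diameter $(1-\beta_k)d_k$. Let $K_k$ be the union of these discs. They cover all but a fraction $\beta_k$ of each segment, and the concentric open discs of diameter $d_k$ are disjoint.

By Korn's inequality and scaling, there is a linear extension operator from the annulus between two such concentric discs to the hole. It reproduces rigid motions, and the $L^2$ norm of the strain in the hole is at most $C(\beta_k)$ times that in the annulus. We always take $d_k$ so small that
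\begin{equation}\label{dk}
C(\beta_k)(d_k/w_k)^{1/2}\le2^{-k}.
\end{equation}
Let $X_{m,k}$, for $m\in\Z$ and $k\ge1$, be independent Bernoulli variables with mean $p_k\le2^{-k}$. Define
\[
K(\om):=\bigcup_{X_{m,k}=1}(K_k+me_2),\qquad K^{(k)}:=\bigcup_{m\in\Z,\ l\le k}(K_l+me_2).
\]
Almost surely $K(\om)$ is a locally finite union of disjoint discs. Its law satisfies (H1) and (H3), and is ergodic under vertical shifts. The sets $K^{(k)}$ are periodic, so they satisfy (H1)--(H3), with $\theta\ge2/3$.

\step{Step 2: uniform bounds.} We claim that there is a universal $c_0\in(0,1/4]$ such that, for $K(\om)$ and for every $K^{(k)}$,
\begin{equation}\label{unif}
\fh(\xi)\ge|\xi|^2/4,\qquad\gh(\nu)\ge c_0|\nu| .
\end{equation}
Given $\varphi\in\mathcal S$ with finite energy, extend $\xi x+\varphi$ to all holes, and call the result $w$. Then $w-\xi x$ is jointly stationary. The holes of level $k$ have density at most $d_k/w_k$. By Lemma~\ref{mean}, H\"older's inequality and \eqref{dk},
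\[
|\xi|=|\av{e(w)}|\le\Big(1+\sum_k2^{-k}\Big)\av{\chi_D|\xi+e(\varphi)|^2}^{1/2}.
\]
This is the first bound.

For the second, let $z$ be a bounded periodic divergence-free field that vanishes on the holes. For $\varphi\in\mathcal D$ the function $\mathbb E\varphi$ is periodic, so $\av{z\cdot\nabla\varphi}=0$. Hence $|\av z\cdot\nu|\le\|z\|_\infty\gh(\nu)$. One such field equals $e_1$ outside the bands $\R\times(I_k+m)$ and $0$ in them; its mean is $\frac23e_1$. Another, with mean $e_2$, is $(-\partial_2\Psi,\partial_1\Psi)$, where
\[
\Psi(x):=x_1-\sum_{k,m}\phi_k(x_2-m)\,w_k\,\Phi(x_1/w_k).
\]
Here $\Phi$ is smooth and $1$-periodic, with $\Phi(t)=t$ for $|t|\le1/4$. The cut-off $\phi_k$ equals $1$ on $I_k$, is supported in $(2^{-k},2^{1-k})$, and satisfies $|\phi_k'|\le2/\ell_k$. The function $\Psi$ is constant on each hole, and its gradient is bounded by a universal constant because $w_k\le\ell_k$. This proves \eqref{unif}.

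\step{Step 3: stiff scales.} Put $u_0(x)=(x_2,0)$ and $\mathrm d(u,v)=\int_Q\min\{|u-v|,1\}\,dx$, and let $G(u)=\int_Q|e(u)|^2dx+\mathcal H^1(J_u)$. Then $G(u_0)=1/2$, and $G$ is lower semicontinuous by Theorem~\ref{CC}. So there is $r>0$ such that $G(u)\ge1/4$ whenever $\mathrm d(u,u_0)\le2r$.

Let $E^{(k)}_\e$ be the energy with holes $\e K^{(k)}$. For all sufficiently small $\e$, depending on $K^{(k)}$,
\begin{equation}\label{stiff}
E^{(k)}_\e(u,Q)\ge c_0/8\qquad\text{whenever }\mathrm d(u,u_0)\le r .
\end{equation}
Otherwise, apply Theorem~\ref{main}~I) to a sequence of counterexamples. By \eqref{conv} the limit $u$ satisfies $\theta\,\mathrm d(u,u_0)\le r$, and by \eqref{unif} it satisfies $G(u)\le1/8$. This contradicts the choice of $r$.

\step{Step 4: soft scales.} Given $p_k$, choose $\e_k<1/k$ so small that the following event has probability at least $1-2^{-k}$. Each of the $k$ equal subintervals of $(-1/2,1/2)$ contains an interval $\e_k[m_i,m_i+1]$ with $X_{m_i,k}=1$. Fix a smooth non-decreasing function $S_k$ that equals $0$ to the left of $I_k$ and $1$ to its right. On this event, put
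\[
b(x_2):=-\frac12+\frac1k\sum_{i=1}^kS_k\Big(\frac{x_2}{\e_k}-m_i\Big),\qquad
s(x_1):=x_1-\e_kw_k\Big\lfloor\frac{x_1}{\e_kw_k}\Big\rfloor,
\]
and define
\[
u_k(x):=\big(b(x_2),\,-s(x_1)b'(x_2)\big).
\]
This displacement bends the beams between consecutive vertical segments. We have $e_{11}(u_k)=e_{12}(u_k)=0$, $e_{22}(u_k)=-sb''$, and $|b(x_2)-x_2|\le1/k$ in $Q$.

The bounds on $b'$ and $b''$ do not depend on $w_k$. So we can choose $w_k$ such that $|sb'|+|sb''|\le1/k$. The jump set of $u_k$ lies on the rescaled segments of level $k$ in the $k$ selected strips. Its part in $Q\cap\e_kD$ therefore has length at most $2k\beta_k/w_k$, and we choose $\beta_k$ so that this is at most $1/k$. Then
\begin{equation}\label{soft}
\mathrm d(u_k,u_0)\le2/k,\qquad E_{\e_k}(u_k,Q)\le2/k .
\end{equation}

\step{Step 5: choice of the parameters.} Start with $p_1=1/2$. Given $p_k$ and the levels below $k$, choose $\e_k$, $w_k$ and $\beta_k$ as in Step 4, and then $d_k$ as in Step 1. This determines $K^{(k)}$. Next choose $\e_k'<\e_k$ for which \eqref{stiff} holds, and put $p_{k+1}=\min\{p_k/2,2^{-k}\e_k'\}$.

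The probability that a hole of level higher than $k$ meets $Q/\e_k'$ is at most $6\cdot2^{-k}$. By the Borel--Cantelli lemma, almost surely for all large $k$ we have both \eqref{soft} and $E_{\e_k'}(\cdot,Q)\ge E^{(k)}_{\e_k'}(\cdot,Q)$. Therefore
\[
\Gamma\text{-}\limsup_kE_{\e_k}(u_0,Q)=0,\qquad\Gamma\text{-}\liminf_kE_{\e'_k}(u_0,Q)\ge c_0/8,
\]
and the family $E_\e(\cdot,Q)$ has no $\Gamma$-limit.
\end{proof}

\end{document}
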